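\documentclass{article}
\usepackage{amsmath,amssymb}

\def\tr{{\mathrm{Tr}}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cB{{\mathcal B}}
\def\cV{{\mathcal V}}
\def\g{{\mathfrak g}}
\def\s{{\bf s}}
\def\dd{{\mathrm d}}
\def\t#1{\widetilde{#1}}
\def\h#1{\widehat{#1}}

\newcounter{NN}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{lemma}[NN]{Lemma}
\def\proof{\noindent {\bf Proof:} }
\def\qed{{\hfill $\square$\par\medskip}}

\begin{document}
\title{The staircase method: complete integrability of the periodic reductions of the lattice Gel'fand-Dikii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many functionally independent integrals the staircase method provides for the lattice Gel'fand-Dikii system of any rank $N$, whose first members are the potential Korteweg-de Vries equation and the Boussinesq system. For a period $(s_1,s_2)$ with $s_1s_2\neq0$, put $n=|s_1|+|s_2|$ and $d=\gcd(N,s_1+s_2)$. Apart from finitely many periods for each $N$, for which there are no periodic solutions, the number is exactly $r=(N-1)(n-d)/2$. A group of point symmetries reduces the dimension of the mappings from $(N-1)n$ to $2r$. We give an explicit invariant symplectic form, with respect to which the integrals are in involution. Thus all the reduced mappings are completely integrable. This proves, and extends to every rank and period, a pattern which van der Kamp and Quispel found by computer algebra for $N=2,3$. Horizontal periods yield integrable $N$-valued correspondences, whose multi-valuedness grows at most polynomially.
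\end{abstract}

\section{Introduction}
A large supply of integrable mappings comes from imposing a periodicity condition
\[
{\bf u}_{l,m}={\bf u}_{l+s_1,m+s_2},\qquad \s=(s_1,s_2),
\]
on an integrable partial difference equation \cite{PNC,QCPN}. The product of the Lax matrices along one period of a staircase is called the monodromy matrix. Van der Kamp and Quispel \cite{KQ} proved that its characteristic polynomial is conserved whenever the periodic initial value problem is (nearly) well-posed.

That theorem does not tell how many of the integrals are independent. For the lattice potential Korteweg-de Vries (pKdV) equation and the Boussinesq system they were counted in \cite{KQ} by computer algebra, for $\s=(n-1,1)$ with $n\leq17$ and, for the Boussinesq system, $\s=(n-1,-1)$ with $n\leq7$. The number was always less than half the dimension, by an amount depending on $n$ modulo 2 or 3. In each case symmetries lowered the dimension far enough to make up the difference. Independence in arbitrary dimension, and the symplectic structures, were left open. So the question is: {\em is every periodic reduction completely integrable after reduction of order, by means of the staircase integrals alone?} As usual \cite{Ves}, a symplectic mapping in dimension $2r$ is completely integrable if it has $r$ functionally independent integrals in involution.

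The answers known to us concern equations of KdV type and special periods. Involutivity was proved in \cite{CNP,TKQ}, and Poisson brackets for general periods were derived in \cite{TKQ2}. Complete integrability of the $(n-1,-1)$-reductions of the lattice KdV equation and the double pKdV equation was established in \cite{HKQT}. Hone and Kouloukas \cite{HK} proved it for the lattice KdV equation with coprime periods of odd sum. See \cite{DSW} for a recent account. The pKdV equation and the Boussinesq system are the members of rank $N=2,3$ of the lattice Gel'fand-Dikii (GD) hierarchy of Nijhoff, Papageorgiou, Capel and Quispel \cite{NPCQ}. Those authors proved involutivity for $s_1=s_2$ and postponed the count. We know of no count for $N\geq3$ beyond examples.

We answer the question affirmatively for the whole hierarchy. The periods need not be coprime, and may have either sign. With
\begin{equation}\label{ndr}
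n=|s_1|+|s_2|,\qquad d=\gcd(N,s_1+s_2),\qquad r=\frac{(N-1)(n-d)}{2},
\end{equation}
there are exactly $r$ independent integrals, and the reduced mappings are symplectic in dimension $2r$. The precise statement is Theorem \ref{main} in section \ref{gen}. In section \ref{red} we construct the symmetries and prove involutivity, which bounds the number of integrals from above by $r$. In section \ref{count} we show that an explicit $r$-parameter family of spectral curves is realised by periodic solutions, which bounds it from below. Section \ref{app} returns to the examples of \cite{KQ}, and section \ref{mv} deals with correspondences.

Several tools are borrowed. The fields $u_{ij}$ are those of direct linearization \cite{NPCQ,TN}, and the Lagrangian structure of the hierarchy is treated in \cite{LN}. Canonical coordinates on elementary Lax matrices are familiar from the Sklyanin bracket \cite{FP,KT}. That spectral invariants generate Lax flows is the basic fact of $r$-matrix theory \cite{STS}. We use the principal grading as in \cite{DS}, and we build solutions from curves by the method of Krichever and of van Moerbeke and Mumford \cite{Kr,MM}, in the language of \cite{SW}. The versions we need are proved below. We work over $\C$.

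\section{The Gel'fand-Dikii system, general theory}\label{gen}

\subsection{The equations and their Lax pair}
Fix $N\geq2$ and parameters $p\neq q$. At each site of $\Z^2$ there are fields $u_{ij}$, with $i,j\geq0$ and $i+j\leq N-2$. A tilde denotes the shift in $l$, and a hat the shift in $m$. We abbreviate
\[
u=u_{00},\quad x_i=u_{i0},\quad y_j=u_{0j},\quad X_i=\h{\t{x}}_i,\quad \delta f=\h f-\t f,
\]
and we set $X_{-1}=-1$, $y_{-1}=1$. The system consists of the {\em edge equations}
\begin{equation}\label{edge}
\t u_{i,j+1}=u_{i+1,j}+\t x_iy_j,\qquad \h u_{i,j+1}=u_{i+1,j}+\h x_iy_j,\qquad i+j\leq N-3,
\end{equation}
and the {\em face equation}
\begin{equation}\label{face}
\Phi\,\delta u=q-p,\qquad \Phi=\sum_{j=-1}^{N-2}X_{N-3-j}\,y_j .
\end{equation}
This is the GD system of rank $N$, written without linear terms and with its edge equations retained, as is done in \cite{KQ,TN} for $N=3$. For $N=2$ it is the pKdV equation $(u-\h{\t u})(\t u-\h u)=q-p$. For $N=3$ the substitution $(u_{00},u_{10},u_{01})=(-{\sf u},-{\sf v},{\sf w})$ gives the Boussinesq system of \cite{KQ}, with $\gamma=p-q$:
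\[
\t{\sf w}+{\sf v}={\sf u}\t{\sf u},\qquad \h{\sf w}+{\sf v}={\sf u}\h{\sf u},\qquad
{\sf w}+\h{\t{\sf v}}={\sf u}\h{\t{\sf u}}+\frac{\gamma}{\t{\sf u}-\h{\sf u}}.
\]

Matrix indices run from $0$ to $N-1$. Let $E_{ic}$ be the matrix units, let $E=E_{N-1,0}$, and let $k$ be the spectral parameter. Put
\[
\Lambda=\sum_{i=0}^{N-2}E_{i,i+1}+kE,\quad
A=1-\sum_{j=0}^{N-2}y_jE_{N-1,N-2-j},\quad
B=1+\sum_{i=0}^{N-2}x_iE_{i+1,0}.
\]
The Lax matrices are
\[
L=A(\Lambda-pE)\t B,\qquad M=A(\Lambda-qE)\h B .
\]
For $N=2,3$ they are those of \cite{KQ}, up to $k\mapsto-k$ and a constant conjugation. We have $\det L=(-1)^{N-1}(k-p)$, and $\t\theta=L\theta$ means
\begin{equation}\label{lin}
\t\theta_i=\theta_{i+1}+\t x_i\theta_0\quad(i\leq N-2),\qquad
\sum_{j=-1}^{N-2}y_j\t\theta_{N-2-j}=(k-p)\theta_0 .
\end{equation}
Whatever we say about a horizontal edge also holds for a vertical edge, with $M$, $q$ and hats.

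\begin{lemma}\label{square}
Consider one elementary square.
\begin{itemize}
\item[$i)$] Let the fields at three corners satisfy (\ref{edge}) on the two sides joining them. Then (\ref{edge}) and (\ref{face}) determine the fourth corner uniquely and rationally, provided $\Phi\neq0$ (if the upper left or lower right corner is missing) or $\delta u\neq0$ (otherwise).
\item[$ii)$] If (\ref{edge}) holds on all four sides, then (\ref{face}) is equivalent to $\h LM=\t ML$.
\end{itemize}
\end{lemma}
\proof
Subtracting the equation on the lower side from that on the left side, and the equation on the right side from that on the upper side, gives
\begin{equation}\label{diff}
\delta u_{i,j+1}=y_j\,\delta x_i,\qquad \delta u_{i+1,j}=-X_i\,\delta y_j .
\end{equation}
Together these are equivalent to
\begin{equation}\label{rank1}
\delta u_{ij}=-X_{i-1}\,y_{j-1}\,\delta u .
\end{equation}

$i)$ If the upper left or lower right corner is missing, (\ref{face}) gives $\delta u$ and (\ref{rank1}) gives the rest. If the upper right corner is missing, the first relation in (\ref{diff}) holds already. We must take $X_i=-\delta x_{i+1}/\delta u$ for $i\leq N-3$, then $X_{N-2}$ from (\ref{face}), and the other fields from the right side. Then (\ref{rank1}) holds, and hence so does the equation on the upper side. The lower left corner is found in the same way, from $y_j=\delta y_{j+1}/\delta u$, (\ref{face}) and the lower side.

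$ii)$ Take any vector $\theta$ and put $\t\theta=L\theta$, $\h\theta=M\theta$. By (\ref{lin}) and (\ref{rank1}),
\[
\delta\theta_i=-X_{i-1}\,\delta u\,\theta_0\quad(i\leq N-2),\qquad
\delta\theta_{N-1}=\big(p-q+(\Phi-X_{N-2})\delta u\big)\theta_0 .
\]
For $i\leq N-2$, component $i$ of $\h L\h\theta-\t M\t\theta$ is $\delta\theta_{i+1}+X_i\delta\theta_0$. It vanishes for $i<N-2$, and it equals $(p-q+\Phi\delta u)\theta_0$ for $i=N-2$. Now assume (\ref{face}). The last component is then
\[
(k-p)\h\theta_0-(k-q)\t\theta_0-\sum_{j=0}^{N-2}\delta y_j\,(\h\theta_{N-1-j}+X_{N-2-j}\h\theta_0).
\]
As $\delta y_j=y_{j-1}\delta u$, the sum equals $\delta u\,((k-q)\theta_0+\Phi\h\theta_0)=(k-q)\delta\theta_0+(q-p)\h\theta_0$. So this component vanishes too.
\qed

\subsection{The principal grading}
Let $\g$ be the algebra of $N\times N$ matrices over $\C((k^{-1}))$. Give $k^eE_{ic}$ the degree $Ne+c-i$, and let $\g_\nu$ consist of the matrices all of whose terms have degree at most $\nu$. The matrix $\Lambda$ is homogeneous of degree 1. Put $k=z^N$ and $f=(1,z,\ldots,z^{N-1})^t$. Then $\Lambda f=zf$, and $K\in\g_\nu$ if and only if $(Kf)_i=O(z^{i+\nu})$ for all $i$.

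We collect the fields at a site in the matrix
\[
W=1+k^{-1}\sum_{i+j\leq N-2}u_{ij}E_{i,N-1-j},\qquad (Wf)_i=z^i+\sum_ju_{ij}z^{-1-j}.
\]
The group $I=1+\g_{-1}$ has the normal subgroup $I_N=1+\g_{-N}$. Every element of $I$ is congruent modulo $\g_{-N}$ to $C^{-1}W$, for a unique constant lower unitriangular matrix $C$ and a unique $W$ of the above form.

\begin{lemma}\label{char}
Let $K$ be a polynomial matrix with $\det K(p)=0$. Then
\[
KW\equiv\t W\Lambda \mod \g_{1-N}
\]
if and only if $K=L$ and the horizontal edge equations hold.
\end{lemma}
\proof
With $\psi=Wf$ the congruence reads $(K\psi)_i=z\t\psi_i+O(z^{i+1-N})$. The series $k^e\psi_c$, $e\geq0$, have distinct nonnegative leading exponents. For $i\leq N-2$ the nonnegative powers of $z$ therefore force $(K\psi)_i=\psi_{i+1}+\t x_i\psi_0$, and the remaining conditions are (\ref{edge}). For $i=N-1$ the condition is that $(K\psi)_{N-1}$ equals $k\psi_0-\sum_{j\geq0}y_j\psi_{N-1-j}$ plus a constant multiple of $\psi_0$. The constant is fixed by $\det K(p)=0$.
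\qed

\subsection{Periodic initial values}
We call a nonzero period $\s$ {\em exceptional} if
\begin{itemize}
\item $s_1s_2\geq0$ and $n$ divides $N$, or
\item $s_1+s_2=0$ and $n<2N$.
\end{itemize}
Replacing $\s$ by $-\s$, and interchanging the lattice directions together with $p$ and $q$, we may assume $s_1\geq|s_2|$. Then $\sigma=s_1+s_2\geq0$. We assume $n\geq2$. The {\em height} of the site $(l,m)$ is $h=l+m$.

Choose an $\s$-periodic staircase through the origin, whose steps go right and up if $s_2\geq0$, and right and down otherwise. If $\sigma=0$ we let the steps alternate, so that the heights are 0 and 1. Let $\cP$ be the set of periodic fields on the staircase which satisfy the edge equations along it. If $\sigma=0$ we also require $1,y_0,\ldots,y_{N-2}$ to be linearly independent as functions on the sites of height 0.

\begin{lemma}\label{phase}
Every $\s$-periodic solution restricts to a point of $\cP$. If $\sigma=0$ and $n<2N$, then $\cP$ is empty. Otherwise $\cP$ is smooth and irreducible of dimension $(N-1)n$, and its tangent spaces are defined by the linearized edge equations. If $\sigma>0$, then $\cP\cong\C^{(N-1)n}$.
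\end{lemma}
\proof
Call $i+j$ the level of $u_{ij}$. At level $\nu$ there are $n(\nu+1)$ unknowns and $n\nu$ equations. Each equation expresses the difference of two unknowns at neighbouring sites in terms of lower levels. Join these two unknowns by an arc. An unknown lies on at most one arc for each of the two adjacent steps. Hence a path of arcs moves steadily along the staircase, and $h+i$ is constant on it.

If $\sigma>0$ there is no cycle, since $h$ would be unbounded along it while $0\leq i\leq\nu$. So the graph is a forest with $n$ components. One unknown in each component can be chosen freely, and the others are then polynomials in the chosen ones.

If $\sigma=0$, the isolated unknowns are the $y_\nu$ at height 0 and the $x_\nu$ at height 1. The others form $\nu$ cycles. Each cycle leaves one constant free and imposes one of the conditions
\[
\sum_{v} x_i(v)\big(y_j(v^-)-y_j(v^+)\big)=0,\qquad i+j\leq N-3 .
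\]
Here $v$ runs over the sites of height 1 in one period, and $v^\pm$ are its neighbours on the staircase. By the independence requirement these are independent linear conditions on the $x_i$. Thus $\cP$ is a vector bundle over an open subset of the space of the $y_j$, and it has the stated dimension. That subset is nonempty if and only if $s_1\geq N$.

It remains to show that solutions meet the requirement. Suppose $\sum_{j=0}^{e}a_jy_j$ is constant at height $h$, with $a_e\neq0$. Apply $\delta$ and use $\delta y_j=y_{j-1}\delta u$ and $\delta u\neq0$. This gives $\sum_{j=0}^ea_jy_{j-1}=0$ at height $h-1$. By induction on $e$ we arrive at $a_e=0$, a contradiction.
\qed

Number the steps of the staircase by $a\in\Z$. Put $\epsilon_a=-1$ for a downward step and $\epsilon_a=1$ otherwise. Let $T_a$ be $L$, $M$ or $M^{-1}$ according as step $a$ goes right, up or down. The monodromy matrices are $\cL_a=T_{a+n-1}\cdots T_a$, and we write $\cL=\cL_0$. With
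\[
\Delta_+=(k-p)^{s_1}(k-q)^{\max(s_2,0)},\qquad \Delta_-=(k-q)^{\max(-s_2,0)},
\]
the {\em staircase integrals} are the coefficients of
\[
\chi(k,\lambda)=\Delta_-\det(\lambda-\cL).
\]
They are conserved by Lemma \ref{square}$ii)$ and \cite[Theorem 1]{KQ}. Finally, to a horizontal edge we attach the two-form $\omega_{\rm edge}=\sum_{j=0}^{N-2}\dd y_j\wedge\dd\t x_{N-2-j}$, and likewise to a vertical edge. If $\omega_a$ is the form of the edge traversed by step $a$, we define
\begin{equation}\label{om}
\omega=\sum_{a=0}^{n-1}\epsilon_a\omega_a .
\end{equation}

\begin{theorem}\label{main}
Let $N\geq2$, $p\neq q$ and $s_1s_2\neq0$, and let $n,d,r$ be given by (\ref{ndr}). If $\s$ is exceptional, the GD system has no $\s$-periodic solutions. Otherwise the following hold.
\begin{itemize}
\item[$i)$] Every lattice shift defines a birational mapping of $\cP$, which preserves $\chi$ and $\omega$.
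\item[$ii)$] The staircase method provides exactly $r$ functionally independent integrals. A basis is given by the free coefficients of Lemma \ref{base}.
\item[$iii)$] A unipotent group $S$ of point symmetries, of dimension $(N-1)d$, acts on $\cP$ with a rational quotient $\cQ$ of dimension $2r$. The mappings, the integrals and $\omega$ descend to $\cQ$. There $\omega$ is generically nondegenerate and the integrals are in involution. Hence the reduced mappings are completely integrable.
\item[$iv)$] If $s_1+s_2\neq0$, then $\cQ$ can be taken to be $\C^{2r}$, on which $\omega$ is polynomial and everywhere nondegenerate. In these coordinates the reduced mappings preserve volume.
\end{itemize}
\end{theorem}

\section{Reduction of order}\label{red}
In this section we assume that $\cP$ is not empty.

\subsection{The symmetries}
Let $S$ be the image in $I/I_N$ of the elements of $I$ that commute with $\Lambda^d$. Its elements are
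\[
g=1+\sum_{\nu=1}^{N-1}D_\nu\Lambda^{-\nu},
\]
where $D_\nu$ is a constant diagonal matrix whose entries have period $d$. So $S$ is unipotent of dimension $(N-1)d$. The conjugate $g_h=\Lambda^hg\Lambda^{-h}$ depends only on $h$ modulo $d$. At a site of height $h$ we let $g$ act by $W\mapsto W'$, where
\begin{equation}\label{act}
W'\equiv CWg_h \mod\g_{-N}
\end{equation}
with $C$ constant and lower unitriangular. This is a right action. It respects periodicity because $d$ divides $\sigma$. The first row of (\ref{act}) gives
\begin{equation}\label{row}
y'_{\nu-1}=y_{\nu-1}+(D_\nu)_{hh}+\cdots,
\end{equation}
where the index $h$ is read modulo $d$. The dots stand for a linear combination of $y_0,\ldots,y_{\nu-2}$ whose coefficients are entries of $D_1,\ldots,D_{\nu-1}$, selected by $h$.

\begin{lemma}\label{sym}
The group $S$ maps solutions to solutions, acts on $\cP$, and preserves $\chi$. It acts freely on the set of solutions. If $\sigma>0$, choose $d$ sites of the staircase whose heights are distinct modulo $d$. Then every orbit in $\cP$ meets the set
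\[
\cQ=\{y_0=\cdots=y_{N-2}=0\text{ at these }d\text{ sites}\}
\]
exactly once, $\cP\cong\cQ\times S$, and $\cQ\cong\C^{2r}$ has $n-d$ coordinates at each level.
\end{lemma}
\proof
On an edge where (\ref{edge}) holds, Lemma \ref{char} gives, modulo $\g_{1-N}$,
\[
\t CLC^{-1}W'\equiv\t CLWg_h\equiv\t C\t W\Lambda g_h=\t C\t Wg_{h+1}\Lambda\equiv\t W'\Lambda .
\]
By the same lemma the new fields satisfy (\ref{edge}), and their Lax matrix is $\t CLC^{-1}$. So $\chi$ and the equation $\h LM=\t ML$ are preserved. The independence requirement for $\sigma=0$ is preserved by (\ref{row}). If $D_\nu$ is the first nonzero coefficient of $g$, then (\ref{row}) shows that $g$ changes $y_{\nu-1}$ at some height. Thus no $g\neq1$ fixes a solution.

Let $\sigma>0$. Then all residues modulo $d$ occur as heights on the staircase. By (\ref{row}), the conditions $y_j'=0$ at the chosen sites determine $D_1,D_2,\ldots$ successively, as polynomials on $\cP$. In the proof of Lemma \ref{phase}, $h+i$ modulo $d$ is constant on each component of the forest. Hence the $y_j$ at the chosen sites can be included among the free coordinates.
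\qed

A lattice shift which raises the height by $h$ conjugates $g$ to $g_h$. It therefore maps orbits to orbits. In the terminology of \cite{HBQC}, the elements of $S$ are $d$-symmetries of the mappings.

\subsection{The two-form}
For $K\in\g$ let $K_{-1}$ be the coefficient of $k^{-1}$, let $K_+$ be the polynomial part, and put $K_-=K-K_+$. The functional $\rho(K)=\tr K_{-1}$ vanishes on $\g_{-N-1}$. By Newton's identities, the staircase integrals generate the same algebra as the functions
\[
H_{je}=\rho(k^j\cL^e)/e,\qquad j\in\Z,\quad e\geq1 .
\]

\begin{proposition}\label{form}
The form $\omega$ has the following properties.
\begin{itemize}
\item[$i)$] On the solutions of the equations of one square, the forms of the left and upper sides have the same sum as those of the lower and right sides.
\item[$ii)$] For each $H=H_{je}$ there is a vector field $\xi_H$ on $\cP$ with $\omega(\,\cdot\,,\xi_H)=\dd H$, and $\omega(\xi_H,\xi_{H'})=0$ for any two of these.
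\item[$iii)$] The tangent spaces to the orbits of $S$ lie in the kernel of $\omega$.
\end{itemize}
\end{proposition}
\proof
$i)$ The difference of the two sums is $\dd\vartheta$, where, by (\ref{rank1}) and (\ref{face}),
\[
\vartheta=\sum_{j=0}^{N-2}\big(\delta y_j\,\dd X_{N-2-j}-\delta x_{N-2-j}\,\dd y_j\big)=\delta u\,\dd\Phi=(q-p)\frac{\dd\Phi}{\Phi}.
\]
This one-form is closed.

For the other two parts we need a formula. Given a periodic choice of a matrix $Z\in\g$ at each site of the staircase, define a variation $\xi_Z$ of the fields by
\begin{equation}\label{xi}
\dot u_{ij}=-(Z_{-1})_{i,N-1-j}.
\end{equation}
Let $\partial$ be a tangent vector to $\cP$. The definitions give
\[
\omega_{\rm edge}(\partial,\xi_Z)=\rho(\t Z\,\partial A)+\rho(Z\,\partial\t B).
\]
Since $\partial A\,A^{-1}=\partial A$ and $B^{-1}\partial B=\partial B$, we have $L^{-1}\partial L=L^{-1}(\partial A)L+\partial\t B$. As $\partial A\in\g_{-1}$, we conclude that
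\begin{equation}\label{key}
\omega_{\rm edge}(\partial,\xi_Z)=\rho(ZL^{-1}\partial L)\qquad\text{if}\quad LZL^{-1}\equiv\t Z\mod\g_{-N}.
\end{equation}

$ii)$ Take $Z_a=k^j\cL_a^e$ at the initial site of step $a$, and put $\xi_H=\xi_Z$. Then $\t ZL=LZ$ on every edge. For $i\leq N-2$ and $c\geq1$, the $(i,c)$ entry of the coefficient of $k^{-1}$ in this equation is
\[
(\t Z_{-1})_{i,c-1}-(\t Z_{-1})_{i,N-1}\,y_{N-1-c}=(Z_{-1})_{i+1,c}+\t x_i(Z_{-1})_{0c}.
\]
These include the linearizations of (\ref{edge}) along (\ref{xi}). So $\xi_H$ is tangent to $\cP$. By (\ref{key}),
\[
\partial H=\sum_a\rho(Z_aT_a^{-1}\partial T_a)=\omega(\partial,\xi_H),
\]
where the sign $\epsilon_a$ comes from differentiating $M^{-1}$.

Next, the matrix $\t Z_+L-LZ_+=LZ_--\t Z_-L$ is polynomial, so it equals the constant term $EZ_{-1}-\t Z_{-1}E$ of the right hand side. By (\ref{xi}) it differs from $\dot L$ at most by a multiple of $E$. Both matrices are annihilated by $K\mapsto\tr(L^{-1}K)$, whereas $\tr(L^{-1}E)=1/(k-p)$. Hence $\dot L=\t Z_+L-LZ_+$. It follows that $\dot\cL$ is the commutator of $(Z_0)_+$ with $\cL$, and so $\omega(\xi_H,\xi_{H'})=\xi_H(H')=0$.

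$iii)$ Let $\kappa\in\g_{-1}$ commute with $\Lambda^d$. By (\ref{act}), the corresponding generator of $S$ is $\xi_Z$ with $Z=-W\kappa_hW^{-1}\in\g_{-1}$. By Lemma \ref{char}, everywhere on $\cP$ we have $L=L^\circ R$ with $L^\circ=\t W\Lambda W^{-1}$ and $R\in I_N$. Since $L^\circ Z=\t ZL^\circ$, formula (\ref{key}) applies. Moreover, modulo $\g_{-N}$,
\[
L^{-1}\partial L\equiv(L^\circ)^{-1}\partial L^\circ=(L^\circ)^{-1}(\partial\t W)\t W^{-1}L^\circ-(\partial W)W^{-1}.
\]
Therefore
\[
\omega_{\rm edge}(\partial,\xi_Z)=\rho\big(\t Z(\partial\t W)\t W^{-1}\big)-\rho\big(Z(\partial W)W^{-1}\big),
\]
and the sum (\ref{om}) telescopes to zero.
\qed

\section{Counting the integrals}\label{count}
In sections \ref{curves} and \ref{sols} the period is not exceptional, and $s_2=0$ is allowed.

\subsection{A family of spectral curves}\label{curves}
Put $n_\pm=\deg\Delta_\pm$, so that $n_++n_-=n$ and $n_+-n_-=\sigma$. Further, put
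\[
N'=\frac Nd,\quad\sigma'=\frac\sigma d,\quad Y=\lambda^{N'}-k^{\sigma'},\quad j_e=n_-+(d-e)(\sigma'-1).
\]
The integers $N'$ and $\sigma'$ are coprime, $j_0=n_+-d$, and $j_e\geq0$ for $0\leq e<d$. Let $\cB$ be the set of polynomials
\begin{equation}\label{F}
F(k,\lambda)=\Delta_-Y^d+\sum_{e=0}^{d-1}\ \sum_{i=0}^{N'-1}\ \sum_{0\leq j\leq j_e-i\sigma'/N'}c_{eij}\,Y^e\lambda^ik^j
\end{equation}
which satisfy $F(k,0)=(-1)^d\Delta_+$.

\begin{lemma}\label{base}
The set $\cB$ is an affine space of dimension $r$. Coordinates on it are the {\em free coefficients}, by which we mean all $c_{eij}$ except those with $e=i=0$ and those with $i=0$, $j=j_e$.
\end{lemma}
\proof
For given $e,i$ the number of values of $j$ is $j_e+1-\lceil i\sigma'/N'\rceil$, which is nonnegative. Pairing $i$ with $N'-i$ gives $\sum_i\lceil i\sigma'/N'\rceil=(N'-1)(\sigma'+1)/2$. So the number of coefficients is
\[
N(n_-+1)+\frac{N(d+1)(\sigma'-1)}2-\frac{(N-d)(\sigma'+1)}2=\frac{N(n-d)+\sigma+d}{2}=r+n_+ .
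\]
The leading term of $F(k,0)$ is always $(-1)^dk^{n_+}$. The excluded coefficients contribute to $F(k,0)$ the monomials $k^j$ with $0\leq j\leq j_0$ and $\pm k^{j_0+e}$ with $0<e<d$. These are all the $n_+$ lower powers of $k$, each once. Hence the condition on $F(k,0)$ determines exactly these coefficients.
\qed

Call $F\in\cB$ {\em good} if it is irreducible and the polynomial
\[
\pi(\mu)=\mu^d+\sum_{e<d}c_{e0j_e}\mu^e
\]
has distinct roots.

\begin{lemma}\label{good}
The space $\cB$ is invariant under $F\mapsto F+t\lambda$, $t\in\C$, and the good polynomials are Zariski dense in it. For good $F$, the Riemann surface $\Gamma$ of $F=0$ has exactly $d$ points $\infty_0,\ldots,\infty_{d-1}$ over $k=\infty$. Each has a local parameter $\tau$ with
\begin{equation}\label{inf}
k=\tau^{-N'},\qquad \lambda=\tau^{-\sigma'}\big(1+O(\tau^{N'})\big).
\end{equation}
\end{lemma}
\proof
Suppose first that $d\geq2$. We claim that $j_0\geq\sigma'$. If $\sigma'\geq2$, then $j_0\geq d(\sigma'-1)\geq\sigma'$. If $\sigma'=1$, then $j_0=n_-\geq1$, and if $\sigma'=0$, then $j_0=n_--N\geq0$, both because $\s$ is not exceptional. Therefore
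\[
k^{j_0-\sigma'}\lambda^{N'}=k^{j_0}+k^{j_0-\sigma'}Y
\]
is a combination of the monomials in (\ref{F}). So is $\lambda$, which for $N'=1$ we write as $k^{\sigma'}+Y$. Both vanish at $\lambda=0$, so their multiples may be added to $F$. Adding $t$ times the first one adds $t$ to $\pi$. Hence $\pi$ has distinct roots on a nonempty open subset of $\cB$.

If $d=1$ the last statement is trivial. In that case $n_+\geq2$, so $j_0=n_+-1\geq\sigma/N$, and again multiples of $\lambda$ may be added.

The polynomial $F+t\lambda$ is linear in $t$ with coprime coefficients, so it is irreducible over $\C(t)$. Its factors over the algebraic closure of $\C(t)$ are conjugate. Hence all of them vanish at the rational point $(k,\lambda)=(p,0)$. The $\lambda$-derivative of $F+t\lambda$ is nonzero there, so there is only one factor. By the Bertini-Noether theorem \cite{FJ}, a polynomial which is absolutely irreducible over $\C(t)$ stays irreducible for all but finitely many values of $t$. This proves density.

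Substitute $k=\tau^{-N'}$ and $\lambda=\tau^{-\sigma'}(1+\mu\tau^{N'})^{1/N'}$. Then $Y=\mu k^{\sigma'-1}$, and $k^{-j_0}F=\pi(\mu)+O(\tau)$ is holomorphic near $\tau=0$. Each root of $\pi$ thus gives a branch $\mu(\tau)$. As $N'$ and $\sigma'$ are coprime, each branch accounts for $N'$ distinct roots $\lambda$. Different branches have different limits of $Y/k^{\sigma'-1}$. So together they account for all $N$ roots.
\qed

\subsection{Periodic solutions with a given curve}\label{sols}
\begin{proposition}\label{exist}
For every good $F$ there is an $\s$-periodic solution on the whole lattice with $\chi=F$.
\end{proposition}
\proof
Let $\Gamma_0=\Gamma\setminus\{\infty_0,\ldots,\infty_{d-1}\}$. The leading and constant coefficients of $F$ in $\lambda$ are the coprime polynomials $\Delta_-$ and $\pm\Delta_+$. Hence the divisor of $\lambda$ on $\Gamma_0$ is
\[
\sum_{l=0}^{s_1-1}P_l+{\rm sgn}(s_2)\sum_{m=0}^{|s_2|-1}P'_m,\qquad k(P_l)=p,\quad k(P'_m)=q,
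\]
where points may be repeated. Extend both sequences periodically. (If $s_2=0$, let the $P'_m$ be any points over $q$.) Starting from a divisor $D_{0,0}$ on $\Gamma_0$, define
\[
D_{l+1,m}=D_{l,m}-P_l,\qquad D_{l,m+1}=D_{l,m}-P'_m .
\]
Let $\cV_{l,m}$ be the $\C[k]$-module of meromorphic functions $\varphi$ on $\Gamma$ with $(\varphi)+D_{l,m}\geq0$ on $\Gamma_0$. Multiplication by $\lambda$ maps $\cV_{l,m}$ onto $\cV_{l+s_1,m+s_2}$.

{\em Normalised bases.} If $\varphi^{(b)}(\tau)$ is the expansion of $\varphi$ at $\infty_b$, put
\[
\iota(\varphi)=\sum_{b=0}^{d-1}z^b\varphi^{(b)}(z^{-d})\in\C((z^{-1})).
\]
The $d$ summands involve disjoint sets of powers of $z$. By (\ref{inf}) we have $\iota(k\varphi)=z^N\iota(\varphi)$, and
\begin{equation}\label{lam}
\iota(\varphi)=O(z^\nu)\quad\Longrightarrow\quad\iota(\lambda\varphi)=z^\sigma\big(\iota(\varphi)+O(z^{\nu-N})\big).
\end{equation}
The condition $\iota(\varphi)=O(z^{h-1})$ means $(\varphi)+G_h\geq0$ at infinity, where
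\[
G_h=\sum_b\Big\lfloor\frac{h-1-b}{d}\Big\rfloor\infty_b,\qquad\deg G_h=h-d .
\]
Let $g_\Gamma$ be the genus, and take $D_{0,0}$ of degree $g_\Gamma-1+d$. Then all the divisors $D_{l,m}+G_{l+m}$ have degree $g_\Gamma-1$. The effective classes of that degree form a proper closed subset of the Picard variety. By avoiding countably many translates of it, we arrange that none of these divisors is equivalent to an effective one.

By the Riemann-Roch theorem, for $\nu\geq0$ the elements of $\cV_{l,m}$ with $\iota(\varphi)=O(z^{h+\nu-1})$ now form a space of dimension $\nu$, where $h=l+m$. So for each $i\geq0$ there is a unique $\varphi_i\in\cV_{l,m}$ with
\[
\iota(\varphi_i)=z^h\big(z^i+O(z^{-1})\big).
\]
Comparing leading exponents shows that $\varphi_0,\ldots,\varphi_{N-1}$ is a basis of $\cV_{l,m}$ over $\C[k]$. Let $\boldsymbol\varphi$ be this column, and write $\iota(\boldsymbol\varphi)=z^h\Omega f$ with $\Omega=1+O(k^{-1})$. We define the fields at $(l,m)$ by $W\equiv\Omega$ modulo $\g_{-N}$.

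{\em The equations.} Since $\cV_{l+1,m}\subset\cV_{l,m}$, we have $\t{\boldsymbol\varphi}=K\boldsymbol\varphi$ with $K$ polynomial. Thus $K\Omega=\t\Omega\Lambda$, and so $KW\equiv\t W\Lambda$ modulo $\g_{1-N}$. The curve $\Gamma_0$ is affine, so $\cV_{l,m}$ generates the line bundle of $D_{l,m}$ on it. In a local trivialization, $\boldsymbol\varphi(P_l)$ is therefore a nonzero vector, and $K(p)$ annihilates it. By Lemma \ref{char}, $K=L$ and the horizontal edge equations hold. Likewise $\h{\boldsymbol\varphi}=M\boldsymbol\varphi$ and the vertical edge equations hold. As $\boldsymbol\varphi$ is a basis, $\h LM=\t ML$. Lemma \ref{square} then gives (\ref{face}).

{\em Periodicity.} By (\ref{lam}), for $i\leq N-1$,
\[
\iota(\lambda\varphi_i)=z^{h+\sigma}\big((\Omega f)_i+O(z^{i-N})\big).
\]
So $\lambda\boldsymbol\varphi$ is the normalised basis at $(l,m)+\s$, and it defines the same $W$. Hence the solution is periodic, and $\cL\boldsymbol\varphi=\lambda\boldsymbol\varphi$ at the origin. Thus $\chi$ vanishes on $\Gamma$. Since $F$ is irreducible and has the same leading term in $\lambda$ as $\chi$, we have $\chi=F$.
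\qed

\subsection{Proof of Theorem \ref{main}}\label{pf}
Let $\s$ be exceptional. If $\sigma=0$, there is no periodic solution by Lemma \ref{phase}. Otherwise $d=n$, and $\cP$ is a single orbit by Lemma \ref{sym}. A periodic solution could then be moved by $S$ to one that vanishes on the staircase. At a corner this gives $\Phi=0$, contradicting (\ref{face}).

Now let $\s$ be non-exceptional. By Lemma \ref{good} and Proposition \ref{exist}, a periodic solution exists.

$i)$ The staircase is carried to any of its translates by finitely many moves, each of which flips one corner per period across a square. By Lemma \ref{square} the moves are rational, with denominators $\Phi$ or $\delta u$. These do not vanish on a solution. As $\cP$ is irreducible, the shift is a rational mapping of $\cP$, and the opposite shift is its inverse. Each move preserves $\chi$, and by Proposition \ref{form}$i)$ it preserves $\omega$.

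$ii)$ Let $r'$ be the number of independent integrals, that is, the dimension of the closure of $\chi(\cP)$. This closure contains all good polynomials, hence it contains $\cB$. So $r'\geq r$.

Consider the point of $\cP$ given by a periodic solution. An element of $S$ that fixes it fixes the whole solution, by the uniqueness in Lemma \ref{square}. So its stabilizer is trivial by Lemma \ref{sym}. Hence generic orbits have dimension $(N-1)d$, and Proposition \ref{form}$iii)$ gives
\[
{\rm rank}\,\omega\leq(N-1)n-(N-1)d=2r .
\]
By Proposition \ref{form}$ii)$, at a generic point the vectors $\xi_H$ span an isotropic subspace of dimension $r'$ in the tangent space modulo $\ker\omega$. Therefore
\[
2r\leq2r'\leq{\rm rank}\,\omega\leq2r,
\]
and equality holds throughout. The closure of $\chi(\cP)$ is irreducible of dimension $r$, so it equals $\cB$. In particular $\chi$ always has the form (\ref{F}), and its free coefficients are independent.

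$iii)$ For $\sigma>0$ the quotient $\cQ$ is given by Lemma \ref{sym}. For $\sigma=0$ we use Rosenlicht's theorem \cite{Ros}, that an algebraic group action on an irreducible variety has a geometric quotient on a dense invariant open subset. In both cases $\dim\cQ=2r$. The shifts permute the orbits and $\chi$ is constant on them, so both descend. The form $\omega$ is closed, the orbits are connected, and they are tangent to its kernel. So $\omega$ descends too, and it has rank $2r$. Involutivity is Proposition \ref{form}$ii)$.

$iv)$ Give $u_{ij}$ the weight $i+j+1$. The edge equations are homogeneous, and $\omega$ has weight $N$. The weights of the coordinates on $\cQ$ add up to $(n-d)N(N-1)/2=rN$, which is the weight of $\omega^r$. Hence the Pfaffian of $\omega$ is a nonzero polynomial of weight 0, that is, a nonzero constant.
\qed

\section{Applications}\label{app}

\subsection{The pKdV equation}
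For $N=2$ the exceptional periods with $s_1s_2\neq0$ are those with $n=2$. For all the others there are exactly $\lfloor(n-1)/2\rfloor$ integrals, as observed in \cite{KQ} for $\s=(n-1,1)$, $n\leq17$. The group $S$ consists of the translations $u\mapsto u+c_h$, with $c_h$ of period $d$.

\subsection{The Boussinesq system}
For $N=3$, up to signs and interchange as in section \ref{gen}, the exceptional periods with $s_1s_2\neq0$ are $(2,1)$, $(1,-1)$ and $(2,-2)$. For every other such period the $2n$-dimensional mappings reduce to completely integrable ones, as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
& integrals & $\dim S$ & $\dim\cQ$\\
\hline
$3\nmid s_1+s_2$ & $n-1$ & 2 & $2n-2$\\
$3\mid s_1+s_2$ & $n-3$ & 6 & $2n-6$
\end{tabular}
\end{center}
This explains why the count in \cite{KQ} drops when $3\mid n$ for $\s=(n-1,1)$, but when $3\mid n+1$ for $\s=(n-1,-1)$. In the original variables the form of a horizontal edge is $\dd{\sf u}\wedge\dd\t{\sf v}-\dd{\sf w}\wedge\dd\t{\sf u}$.

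Let $s_1,s_2>0$. If $3\nmid n$, a basis of integrals consists of the coefficients of $k^j$ in $\tr\cL$ with $j\leq n/3-1$, and those in $(\tr\cL)^2-\tr(\cL^2)$ with $j\leq2n/3-1$. If $3\mid n$, write
\[
\det(\lambda-\cL)=Y^3+c_2(k)Y^2+c_1(k)Y+c_0(k),\qquad Y=\lambda-k^{n/3}.
\]
A basis then consists of the coefficients of $k^j$ in $c_2$ with $j<n/3-1$, and those in $c_1$ with $j<2n/3-2$.

\subsection{A further reduction}
For any $N$, and any nonzero numbers $t_h$ of period $d$, the scaling
\[
u_{ij}\mapsto\frac{t_{h-1-j}}{t_{h+i}}\,u_{ij}
\]
is a gauge transformation of the Lax matrices by ${\rm diag}(t_h,\ldots,t_{h+N-1})$. So it is a symmetry which preserves $\chi$. These scalings normalise $S$, and the shifts permute them.

If $s_1,s_2>0$ and $\s$ is not exceptional, then $n\geq2d$. Hence $\cQ$ has a coordinate $u$ at a site of each height modulo $d$, and only constant sequences $t_h$ fix a generic point. The dimension therefore drops further, to $2r-d+1$, and all $r$ integrals survive. For the pKdV equation this is the 3-reduction of \cite{KQ}. For the Boussinesq system with $3\mid n$ it improves the 6-reduction of \cite{KQ} to an 8-reduction.

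\section{Multi-valuedness for horizontal periods}\label{mv}
For $\s=(n,0)$ the staircase is a row of the lattice. The images of a point of $\cP$ are the periodic rows above it for which the equations hold in between.

\begin{theorem}
Let $\s=(n,0)$, where $n$ does not divide $N$. The up-shift is generically an $N$-valued correspondence on $\cP$, whose branches preserve $\chi$ and $\omega$. It descends to the symplectic space $\cQ=\C^{2r}$, where it has $r$ independent integrals in involution. Its $t$th iterate has at most $\binom{t+N-1}{N-1}$ values at a generic point.
\end{theorem}
\proof
Here $S$ acts freely on $\cP$ by Lemma \ref{sym}. So the arguments of section \ref{pf} concerning $\chi$, $\omega$ and $\cQ$ apply. The branches preserve $\chi$ by Lemma \ref{square}. They preserve $\omega$, as we see by summing Proposition \ref{form}$i)$ over one period of squares.

Since $F(q,0)\neq0$, the polynomial $F(q,\lambda)+c\lambda$ has distinct roots for all but finitely many $c$. By Lemma \ref{good}, $\cL(q)$ thus has $N$ distinct eigenvalues at a generic point of $\cP$.

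For any image, the kernel of $M(q)$ is spanned by $(1,-\h x_0,\ldots,-\h x_{N-2})^t$. By the Lax equation it is an eigenline of the monodromy matrix at $k=q$, and $L(q)$ transports it along the row. So one eigenline of $\cL(q)$ determines all the $\h x_i$, and (\ref{edge}) determines the other fields. Hence there are at most $N$ images.

Conversely, transport an eigenvector $\theta$ along the row, and suppose that $\theta_0$ never vanishes. Define $\h x_i=-\theta_{i+1}/\theta_0$, which is periodic, and define the other fields by the vertical edge equations. At $k=q$ equations (\ref{lin}) become $\delta x_i=-X_{i-1}\delta u$ and $\Phi\,\delta u=q-p$. These are the formulas for the upper right corner in Lemma \ref{square}, so we obtain an image.

That $\theta_0$ never vanishes, for all $N$ eigenlines, is an open condition. To see that it can be met, apply Proposition \ref{exist} to a good $F$ for which $F(q,\lambda)$ has distinct roots. Use one divisor $D_{0,0}$ for all $N$ choices of $P'_0$. The row $m=0$ is the same for all these choices, and each eigenline occurs as a kernel of $M(q)$. So there are generically exactly $N$ images.

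Now take $t$ successive images, with fields $W^{(t)}$ in the last row. Let $K$ be the product of the $t$ matrices $M$ above a site. The rows of $K$ generate a submodule of $\C[k]^N$, whose quotient has length $t$ and is supported at $k=q$. By the Lax equation this submodule is stable under the monodromy matrix. Over $\C[[k-q]]$ the monodromy matrix is diagonalizable, and its eigenprojections are polynomials in it. So the submodule is determined by the powers $(k-q)^{t_1},\ldots,(k-q)^{t_N}$ with which the eigenlines occur, where $t_1+\cdots+t_N=t$. These exponents are the same at all sites of the row, because $L(q)$ is invertible.

Suppose a second sequence of images, marked by primes, has the same exponents. Then $K'=GK$ with $G$ polynomial. Lemma \ref{char} gives $K\in W^{(t)}\Lambda^tW^{-1}I_N$, and similarly for $K'$. Hence $G\equiv W'^{(t)}(W^{(t)})^{-1}$ modulo $\g_{-N}$. In particular $G=1+O(k^{-1})$, so $G=1$ and $W'^{(t)}=W^{(t)}$. The number of values is therefore at most the number of choices of $(t_1,\ldots,t_N)$.
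\qed

For $N=2$ the bound is $t+1$, the value obtained in \cite{KQ} for the $(3,0)$-reduction.

\section{Concluding remarks}
For the lattice GD hierarchy the staircase method provides precisely as many integrals as complete integrability requires. The apparent shortage of integrals is accounted for by the kernel of the two-form (\ref{om}). Generically that kernel is spanned by point symmetries, whose number is governed by $\gcd(N,s_1+s_2)$.

The lower bound on the number of integrals needed no explicit expressions for them. It was enough to realise a dense set of spectral curves. Such an argument cannot succeed for every lattice system, since \cite{KQ} mentions systems for which the staircase integrals do not suffice. We have not treated the QD-algorithm or the Bruschi-Calogero-Droghei equation. Nor have we shown that the bound on the multi-valuedness in section \ref{mv} is attained in general.

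\end{document}
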